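\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Mhat}{\widehat{\mathcal{M}}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\GVHS}{\mathrm{GVHS}}
\newcommand{\old}{\mathrm{old}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[subsection]
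\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title[Hypersurface sections and colored singular points]{Motivic stabilization for hypersurface sections by coloring singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Howe's theorem that the universal smooth degree $d$ hypersurface section of a smooth projective complex variety is asymptotically binomial in the completed Grothendieck ring of varieties, and we recover his stabilization theorem for Hodge Euler characteristics. The idea is to color the singular points of a section with $r$ colors. For $r\geq 1$ the resulting space is, up to high codimension, a union of vector bundles. For $r=0$ it is the space of smooth sections. Its class is a polynomial in $r$, so the first case determines the second. This replaces the inclusion-exclusion recursion, the motivic Euler products, and the combinatorial identity in the original proof. It also gives the limit without tensoring with $\QQ$.
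\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this work we give an elementary proof of the main result of Howe \cite{Howe2}, the motivic stabilization of the universal smooth hypersurface section, and deduce its Hodge theoretic consequence. The original proof describes smooth sections by a long alternating sum, and most of its effort goes into recognizing that sum as the coefficient of a power. We instead solve a sequence of counting problems in which no signs occur, and then extrapolate. The motivic Bertini theorem of Vakil and Wood \cite{VW} is not assumed; it comes out as a special case.

\subsection{Cohomological stabilization}
Throughout, $Y$ is a connected smooth projective complex variety of dimension $n\geq 1$ with a very ample line bundle $\Lc$. Let $V_d$ be the affine space $\Gamma(Y,\Lc^d)$. For $s\in V_d$, let $Z(s)\subset Y$ be the zero set of $s$, and let $\Sing(s)\subset Z(s)$ be the set where its $1$-jet vanishes. The sections with $\Sing(s)=\emptyset$ form a dense open subset $U_d\subset V_d$, and their zero sets form a smooth projective family $\pi:Z_d\to U_d$.

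Let $\Vc_d\subset R^{n-1}\pi_*\QQ$ be the vanishing cohomology, that is, the kernel of the Gysin map to $H^{n+1}(Y)(1)$. Its monodromy lies in a symmetric group if $n=1$, a symplectic group if $n$ is even, and an orthogonal group otherwise. For large $d$, a partition $\sigma$ selects an irreducible representation of this group, and hence a variation of Hodge structure $\Vc_d^\sigma$ on $U_d$ (see Subsection \ref{ss:van}). We put
\[ \chi_{U_d}(\Vc_d^\sigma)=\sum_i(-1)^i[\Gr^W H^i_c(U_d,\Vc_d^\sigma)]. \]
This is an element of the Grothendieck ring $K_0(\HS)$ of polarizable rational Hodge structures. In the completion $\widehat{K_0(\HS)}$, classes of very negative weight are small.

\begin{maintheorem}[{\cite[Theorem A]{Howe2}}]\label{thm:hodge}
For every partition $\sigma$, the sequence
\[ \frac{\chi_{U_d}(\Vc_d^\sigma)}{[\QQ(-\dim U_d)]} \]
converges in $\widehat{K_0(\HS)}$ as $d\to\infty$. The limit is an explicit power series in $[\QQ(1)]$. Its coefficients are integer polynomials in the classes $[\Sym^iH^j(Y)]$, and these polynomials depend only on $n$ and $\sigma$.
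\end{maintheorem}

The series is given in closed form in (\ref{eq:hodge-limit}).

\subsection{Motivic stabilization}
Let $\Lambda=\ZZ[h_1,h_2,\ldots]$ be the ring of symmetric functions. A morphism of varieties $T\to S$ defines a ring homomorphism
\[ \Lambda\to K_0(\Var/S),\qquad f\mapsto f(T/S),\qquad h_j(T/S)=[\Sym^j_ST]. \]
(In \cite{Howe2} this is written $(f,[T/S])$.) We omit $S$ when it is a point. Define $p_k'\in\Lambda_\QQ$ in terms of the power sums by $p_j=\sum_{k\mid j}k\,p_k'$, or equivalently by
\begin{equation}\label{eq:euler}
\sum_{j\geq0}h_jt^j=\prod_{k\geq1}(1-t^k)^{-p_k'},\qquad\text{where }(1+y)^x=\sum_{l\geq 0}\binom xl y^l.
\end{equation}
Thus $p'_k(Y)$ plays the role of the number of closed points of degree $k$ on $Y$.

Let $\LL$ be the class of the affine line, and let $\Mhat$ be the completion of $K_0(\Var)[\LL^{-1}]$ for the dimension filtration. For $x\in K_0(\Var/U_d)$, let $[x]\in\Mhat$ be obtained by forgetting the map to $U_d$. The class $[U_d]$ is a unit of $\Mhat$, since $U_d$ is dense in $V_d$. The \emph{expectation} of $x$ is $\EE_d[x]=[x]/[U_d]$.

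\begin{maintheorem}[{\cite[Theorem D]{Howe2}}]\label{thm:mot}
For every $f\in\Lambda$, the sequence $\EE_d[f(Z_d/U_d)]$ converges in $\Mhat$. The variables $p_k'(Z_d/U_d)$ are asymptotically independent and binomial: coefficient by coefficient in $\Mhat\otimes\QQ$,
\[ \lim_{d\to\infty}\EE_d\Big[\prod_k(1+y_k)^{p_k'(Z_d/U_d)}\Big]
=\prod_k\Big(1+\frac{\LL^{nk}-1}{\LL^{(n+1)k}-1}\,y_k\Big)^{p_k'(Y)}. \]
\end{maintheorem}

\begin{remark}
We prove a little more. Formula (\ref{eq:rate}) identifies the limit for $f\in\Lambda$ in $\Mhat$ itself and gives a rate of convergence. Each limit in $\Mhat\otimes\QQ$ above is a limit in $\Mhat$ divided by a fixed integer. The proof of Theorem \ref{thm:mot} applies equally to disconnected $Y$ of pure dimension $n$.
\end{remark}

\subsection{Coloring with no colors}
A set can be colored with zero colors only if it is empty. So $U_d$ is the case $r=0$ of the space
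\[ X_r=\big\{\,s\in V_d\text{ with at most $N$ singular points, each given one of $r$ colors}\,\big\}. \]
Sorting colorings by the set of colors actually used shows that $[X_r]$ is a polynomial in $r$. When $r\geq1$, we lose nothing by erasing the last color. What remains is a configuration of points in $r-1$ colors, together with a section that is singular \emph{at least} at these points. Apart from the bound $N$, which matters only in codimension greater than $N$, this is a linear condition on the section. So $[X_r]$ is easy to compute for $r\geq1$. The answer is visibly a polynomial in $r$, and we set $r=0$. To obtain Theorem \ref{thm:mot}, we carry some zero-cycles on $Z(s)$ through the same argument.

\subsection{Related work}

\subsubsection{The original proof}
Vakil and Wood \cite{VW} found the limit of $[U_d]/[V_d]$ by iterated inclusion-exclusion. Howe \cite{Howe2} extended this to sections with marked points, obtaining an alternating sum over ordered partitions and over the ways that marked and singular points can overlap. He matched that sum with a power of a series having negative coefficients, using Bilu's motivic Euler products \cite{Bilu} and a signed identity for ordered partitions.

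Several of our ingredients come from these papers. Lemma \ref{lem:linear} and the codimension estimate based on it are as in \cite[\S3]{VW}. The shape of the series in (\ref{eq:factor}), its factorization, and the route from Theorem \ref{thm:mot} to Theorem \ref{thm:hodge} are due to Howe. The powers in Section \ref{sec:series} are the integer-coefficient case of the power structure of Gusein-Zade, Luengo, and Melle-Hern\'andez \cite{GLM}, in the product form used in \cite{Howe1}. We reprove what we need of these. Our contribution is the interpolation in Subsection \ref{ss:color}, which makes it unnecessary to interpret any series with negative coefficients geometrically.

\subsubsection{Motivic inclusion-exclusion}
Bilu and Howe \cite{BH} proved a motivic Bertini theorem with Taylor conditions over a base. They announced that it yields a second proof of Theorem \ref{thm:mot}, in a sequel that we have not seen. Their theorem is much more general than what we prove, and it rests on both inclusion-exclusion and motivic Euler products. Das and Howe \cite{DH} explained the Vakil--Wood argument through nerves of partially ordered schemes and M\"obius inversion. Our extrapolation is modeled on a classical fact in the same circle of ideas: the M\"obius function of a finite poset is obtained by evaluating at $-1$ the polynomial that counts multichains \cite[\S3.12]{Stanley}.

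\subsubsection{Stable cohomology}
Aumonier and Das \cite{AD} used an $h$-principle to show that the individual cohomology groups of the spaces of smooth sections with marked points stabilize, along with their weights. They note that a conjectural refinement to Hodge structures would recover Theorem \ref{thm:hodge}.

\subsubsection{Finite fields}
The point counting analogs \cite[Theorems B and C]{Howe2} are deduced there from Poonen's sieve \cite{Poonen}. They are proved independently of the theorems above, and we do not revisit them. Point counting versions of the generating functions in (\ref{eq:hodge-limit}) appear in \cite{Howe3,BeH}.

\subsection{Outline}
Section \ref{sec:series} contains three short lemmas on power series. Theorem \ref{thm:mot} is proved in Section \ref{sec:geom}, and Theorem \ref{thm:hodge} is deduced from it in Section \ref{sec:hodge}. Appendix \ref{app} works out two examples.

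\subsection{Notation}
Varieties are reduced and quasi-projective over $\CC$, points are $\CC$-points, and cohomology has rational coefficients. Constructible sets have classes in $K_0(\Var)$. A morphism that restricts to a bijection of constructible sets identifies their classes, because in characteristic zero it is an isomorphism on suitable strata.

We write $\Fil_e\subset\Mhat$ for the closed subgroup generated by the classes $[X]\LL^{-i}$ with $\dim X-i\leq e$. For $\tau\in\ZZ_{\geq0}^a$ we put $|\tau|=\sum\tau_i$, $t^\tau=\prod t_i^{\tau_i}$, $h_\tau=\prod h_{\tau_i}$, and $\Sym^\tau Y=\prod\Sym^{\tau_i}Y$. The span of all $h_\tau$ with $|\tau|\leq m$ is denoted $\Lambda_{\leq m}$. The coefficient of $t^\tau$ in $F$ is denoted $[t^\tau]F$. We reserve the letter $A$ for the series
\[ A=\prod_{i=1}^a(1-t_i)^{-1}=\sum_{\alpha\in\ZZ_{\geq0}^a}t^\alpha. \]

\section{Some power series}\label{sec:series}
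In this section we set up the generating functions used in the proof. A \emph{series} will mean a power series in finitely many variables, with integer coefficients and constant term $1$.

\subsection{Powers}
For a series $F(u_1,\ldots,u_b)$, define
\begin{equation}\label{eq:power}
F^\bullet=\prod_{k\geq1}F(u_1^k,\ldots,u_b^k)^{p_k'}\in\Lambda_\QQ[[u_1,\ldots,u_b]].
\end{equation}
Clearly $(FG)^\bullet=F^\bullet G^\bullet$. By (\ref{eq:euler}), for every nonconstant monomial $u$ we have
\begin{equation}\label{eq:geometric}
\big((1-u)^{-1}\big)^\bullet=\sum_jh_ju^j.
\end{equation}
In particular, $A^\bullet=\sum_\tau h_\tau t^\tau$.

\begin{lemma}\label{lem:integral}
The coefficients of $F^\bullet$ lie in $\Lambda$.
\end{lemma}
\begin{proof}
Working degree by degree, we can write $F=\prod_u(1-u)^{-e_u}$, where $u$ runs over the nonconstant monomials and $e_u\in\ZZ$. Then $F^\bullet=\prod_u(\sum_jh_ju^j)^{e_u}$.
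\end{proof}

We write $F^Y$ for the result of applying $f\mapsto f(Y)$ to each coefficient of $F^\bullet$.

\subsection{Labeled configurations}
Suppose that $F$ has nonnegative coefficients. Write it as a sum of monomials, $F=\sum_{\alpha\in\Ac}\wt(\alpha)$. We call the elements of $\Ac$ \emph{labels}, and we call the unique label of weight $1$ \emph{blank}. A \emph{labeling} of $Y$ gives each point a label, with all but finitely many points blank. Its weight is the product of the weights of its labels. The labelings that use each nonblank label $\alpha$ exactly $\nu_\alpha$ times form a variety $\Conf^\nu Y$, the open subset of $\prod_\alpha\Sym^{\nu_\alpha}Y$ where all points are distinct.

\begin{lemma}[cf.\ \cite{GLM}]\label{lem:labels}
If $F$ has nonnegative coefficients, then the coefficient of a monomial in $F^Y$ is the class of the variety of labelings of that weight:
\[ F^Y=\sum_\nu[\Conf^\nu Y]\prod_\alpha\wt(\alpha)^{\nu_\alpha}. \]
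\end{lemma}
\begin{proof}
Call the right side $C(F)$. A labeling by $\Ac\times\Ac'$ is a pair of labelings, one by $\Ac$ and one by $\Ac'$. Hence $C(FG)=C(F)C(G)$. For $F=1+u+u^2+\cdots$, a labeling is an effective zero-cycle, so the lemma holds by (\ref{eq:geometric}). It therefore holds for products of such geometric series, including convergent infinite products. For general $F$, separating the $e_u$ above by sign gives $FG=H$, with $G$ and $H$ such products. Then $C(F)\,G^Y=C(H)=H^Y=F^YG^Y$, and $G^Y$ is invertible.
\end{proof}

\subsection{The binomial distribution}
Let $z,w$ be variables and put $\theta_k=(z^k-w^k)/(1-w^k)$. Since $p_k'$ equals $p_k/k$ plus terms of lower degree, the products $\prod_k\binom{p_k'}{l_k}$ with $\sum kl_k\leq m$ form a basis of $\Lambda_{\leq m}\otimes\QQ$. Define a $\QQ$-linear map $\Theta:\Lambda_\QQ\to\Lambda_\QQ[[z,w]]$ by multiplying each such product by $\prod_k\theta_k^{l_k}$. Applying $\Theta$ coefficientwise, this says that
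\begin{equation}\label{eq:theta}
\Theta\prod_k(1+y_k)^{p_k'}=\prod_k(1+\theta_ky_k)^{p_k'}.
\end{equation}

\begin{lemma}\label{lem:theta}
For every series $B(t_1,\ldots,t_a)$,
\begin{equation}\label{eq:factor}
\big(1-z+(z-w)B\big)^\bullet=(1-w)^\bullet\cdot\Theta(B^\bullet).
\end{equation}
Moreover, $\Theta(\Lambda_{\leq m})\subset\Lambda_{\leq m}[[z,w]]$.
\end{lemma}
\begin{proof}
Setting $y_k=B(t_1^k,\ldots,t_a^k)-1$ in (\ref{eq:theta}) gives $\Theta(B^\bullet)=(1+\theta_1(B-1))^\bullet$. Multiplying by $(1-w)^\bullet$ gives (\ref{eq:factor}). Taking $B=A$ and using Lemma \ref{lem:integral}, we see that $\Theta h_\tau\in\Lambda[[z,w]]$. The degree bound holds by the definition of $\Theta$.
\end{proof}

We will specialize $z$ and $w$ to the probabilities that a section vanishes, or is singular, at a given point:
\[ \ev\Big(\sum c_{ij}z^iw^j\Big)=\sum c_{ij}(Y)\,\LL^{-i-(n+1)j}\in\Mhat. \]
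Here
\begin{equation}\label{eq:size}
c_{ij}\in\Lambda_{\leq m+j}\quad\Longrightarrow\quad c_{ij}(Y)\,\LL^{-i-(n+1)j}\in\Fil_{nm-i-j}.
\end{equation}
So $\ev$ is a well-defined homomorphism on the ring of power series that satisfy this degree condition for some $m$. For $f\in\Lambda_{\leq m}$ the condition holds for $\Theta f$. It holds with $m=0$ for $(1-w)^\bullet=(\sum h_jw^j)^{-1}$.

\section{Geometric stabilization}\label{sec:geom}
In this section we prove Theorem \ref{thm:mot}. We write $v=\dim V_d=\dim U_d$.

\subsection{Linear conditions}

\begin{lemma}[{cf.\ \cite[Lemma 3.2]{VW}}]\label{lem:linear}
Let $C=\Conf^\nu Y$, and divide its nonblank labels into two kinds, carried by $i$ and $j$ points respectively. Consider the pairs in $V_d\times C$ whose section vanishes at the $i$ points and is singular at the $j$ points. If $d\geq i+2j$, these pairs form a vector bundle over $C$ of rank $v-i-(n+1)j$.
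\end{lemma}
\begin{proof}
The points with a given label form a finite \'etale cover of $C$. Push forward from each cover either $\Lc^d$ or its bundle of $1$-jets, according to the kind of the label, and take the direct sum. This gives a bundle of rank $i+(n+1)j$ on $C$, and our pairs form the kernel of the evaluation map from $V_d\times C$ to it. We check that this map is surjective on each fiber.

Fix a point $y$ of a configuration. For each other point, choose a section of $\Lc$ that vanishes there but not at $y$, and square it if the point is of the second kind. The product $g$ of these sections has degree $e<d$. Since $\Lc^{d-e}$ is very ample, the multiples of $g$ in $V_d$ realize every $1$-jet at $y$. They evaluate to zero at all the other points.
\end{proof}

\subsection{Coloring the singular points}\label{ss:color}

\begin{proposition}\label{prop:main}
Let $f\in\Lambda_{\leq m}$, $N\geq0$, and $d\geq m+2N+2$. Then
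\[ \frac{[f(Z_d/U_d)]}{\LL^v}\equiv\ev\big((1-w)^\bullet\,\Theta f\big)\mod\Fil_{nm-N-1}. \]
\end{proposition}
\begin{proof}
By linearity we may assume that $f=h_\tau$, with $\tau\in\ZZ_{\geq0}^a$ and $|\tau|=m$. For $r\geq0$, let $X_r$ be the set of triples consisting of
\begin{itemize}
\item a section $s\in V_d$ with at most $N$ singular points,
\item a tuple of cycles $D=(D_1,\ldots,D_a)\in\Sym^\tau Y$ supported on $Z(s)$, and
\item a coloring $\Sing(s)\to\{1,\ldots,r\}$.
\end{itemize}
We record a coloring by its $r$ fibers, which are points of symmetric powers of $Y$. Then $X_r$ is constructible by Chevalley's theorem, and
\[ [X_0]=[h_\tau(Z_d/U_d)]. \]
Let $c_{ij}(r)\in\Lambda$ be the coefficient of $t^\tau z^iw^j$ in $F_r^\bullet$, where
\[ F_r=1+z(A-1)+(r-1)wA. \]
By (\ref{eq:power}), $c_{ij}(r)=0$ for $i>m$. We claim that for every $r\geq0$,
\begin{equation}\label{eq:claim}
\frac{[X_r]}{\LL^v}\equiv\sum_{i\leq m,\ j\leq N}c_{ij}(r)(Y)\,\LL^{-i-(n+1)j}\mod\Fil_{nm-N-1}.
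\end{equation}
The case $r=0$ proves the proposition. Indeed, $F_0=1-z+(z-w)A$, so (\ref{eq:factor}) gives $\sum c_{ij}(0)z^iw^j=(1-w)^\bullet\,\Theta h_\tau$, and the terms with $j>N$ evaluate into $\Fil_{nm-N-1}$ by (\ref{eq:size}).

\medskip\noindent\emph{The case $r\geq1$.}
Let $W_r$ be the set of triples $(s,D,E)$, where $s\in V_d$ is arbitrary, $D$ is as above, and $E$ is a subset of $\Sing(s)$ of size at most $N$, colored by $\{1,\ldots,r-1\}$. Erasing the color $r$ identifies $X_r$ with the part of $W_r$ where $s$ has at most $N$ singular points.

The rest of $W_r$ is small. There, $E$ is contained in a set of $N+1$ singular points of $s$. By Lemma \ref{lem:linear}, sections with $N+1$ ordered distinct singular points form a variety of dimension
\[ n(N+1)+v-(n+1)(N+1)=v-N-1. \]
Given these points there are finitely many choices for $E$, and $D$ adds at most $nm$ dimensions. Hence $[X_r]/\LL^v\equiv[W_r]/\LL^v$ modulo $\Fil_{nm-N-1}$.

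To compute $[W_r]$, view $(D,E)$ as a labeling of $Y$ by $\ZZ_{\geq0}^a\times\{0,\ldots,r-1\}$. The label $(\alpha,c)$ of a point lists its multiplicities in $D_1,\ldots,D_a$ and its color, with $c=0$ for points outside $E$. Assign the weights
\[ \wt(\alpha,c)=\begin{cases}1&\text{if }c=0,\ \alpha=0,\\ zt^\alpha&\text{if }c=0,\ \alpha\neq0,\\ wt^\alpha&\text{if }c\neq0.\end{cases} \]
Their sum is $F_r$. By Lemma \ref{lem:labels}, the labelings of weight $t^\tau z^iw^j$ have class $c_{ij}(r)(Y)$. Such a labeling asks that $s$ vanish at $i$ points and be singular at $j$ others. So for $j\leq N$, Lemma \ref{lem:linear} shows that these labelings contribute $c_{ij}(r)(Y)\,\LL^{v-i-(n+1)j}$ to $[W_r]$. Thus $[W_r]/\LL^v$ equals the right side of (\ref{eq:claim}).

\medskip\noindent\emph{The case $r=0$.}
A polynomial $P$ of degree at most $N$ has vanishing $(N+1)$-st difference, so
\begin{equation}\label{eq:interp}
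P(0)=\sum_{r=1}^{N+1}(-1)^{r-1}\binom{N+1}{r}P(r).
\end{equation}
Both sides of (\ref{eq:claim}) satisfy this relation. For the left side, let $X_k'\subset X_k$ be the locus where the coloring is surjective. Sorting by the set of colors used gives
\[ [X_r]=\sum_{k=0}^N\binom rk[X_k']\qquad(r\geq0), \]
and each $\binom rk$ satisfies (\ref{eq:interp}). For the right side, $r$ occurs in $F_r$ only multiplied by $w$. So by (\ref{eq:power}), $c_{ij}(r)$ is a polynomial in $r$ of degree at most $j\leq N$ over $\Lambda_\QQ$. It satisfies (\ref{eq:interp}) in $\Lambda_\QQ$, and hence in the subring $\Lambda$.

The coefficients in (\ref{eq:interp}) are integers. Therefore (\ref{eq:claim}) for $r=1,\ldots,N+1$ implies (\ref{eq:claim}) for $r=0$.
\end{proof}

\begin{remark}
If one expands $[W_r]$ in the polynomials $\binom{r-1}{k}$ and then sets $r=0$, the signs $\binom{-1}{k}=(-1)^k$ appear, and one recovers alternating sums over ordered partitions like those of \cite{VW,Howe2}. We save work by summing the generating function before setting $r=0$.
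\end{remark}

\subsection{Proof of Theorem \ref{thm:mot}}
The case $f=1$ of Proposition \ref{prop:main} is the theorem of Vakil and Wood:
\[ [U_d]/\LL^v\equiv\ev\big((1-w)^\bullet\big)\mod\Fil_{-N-1}. \]
Now let $f\in\Lambda_{\leq m}$ and $d\geq m+2N+2$. Since $\ev(\Theta f)\in\Fil_{nm}$, the proposition gives
\[ \frac{[f(Z_d/U_d)]}{\LL^v}\equiv\frac{[U_d]}{\LL^v}\,\ev(\Theta f)\mod\Fil_{nm-N-1}. \]
The element $[U_d]/\LL^v\in1+\Fil_{-1}$ has its inverse in $\Fil_0$, so
\begin{equation}\label{eq:rate}
\EE_d[f(Z_d/U_d)]\equiv\ev(\Theta f)\mod\Fil_{nm-N-1}.
\end{equation}
As $N$ is arbitrary, $\EE_d[f(Z_d/U_d)]$ converges to $\ev(\Theta f)$ in $\Mhat$. Clearing denominators, the same holds in $\Mhat\otimes\QQ$ for $f\in\Lambda_\QQ$. The formula in the theorem now follows from (\ref{eq:theta}), because
\[ \ev(\theta_k)=\frac{\LL^{-k}-\LL^{-(n+1)k}}{1-\LL^{-(n+1)k}}=\frac{\LL^{nk}-1}{\LL^{(n+1)k}-1}. \]
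This completes the proof. \qed

\section{Cohomological stabilization}\label{sec:hodge}
In this section we deduce Theorem \ref{thm:hodge}. We follow the route of \cite{Howe2}, using classical character formulas to reach a closed expression.

\subsection{Variations of Hodge structure}
Call a variation of Hodge structure on a smooth variety $S$ \emph{geometric} if it is a summand of a finite sum of Tate twists of variations $R^ig_*\QQ$, with $g:T\to S$ smooth and projective. These form a semisimple tensor category $\GVHS(S)$.

We use the following standard facts \cite{Arapura,Saito}, which also underlie the statement of Theorem \ref{thm:hodge}. For geometric $\Wc$, the groups $H^j_c(S,\Wc)$ carry graded-polarizable mixed Hodge structures. These are functorial in $\Wc$ and compatible with tensoring by constant geometric variations. For $g$ as above, the Leray spectral sequence $H^j_c(S,R^ig_*\QQ)\Rightarrow H_c^{i+j}(T)$ is one of mixed Hodge structures.

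The Euler characteristic with compact supports is thus a map
\[ \chi_S:K_0(\GVHS(S))\to K_0(\HS) \]
that is linear over constant classes. The Euler characteristic with compact supports of a variety $X$ has weights at most $2\dim X$. It therefore gives a continuous homomorphism $\chi:\Mhat\to\widehat{K_0(\HS)}$, with $\chi(\LL)=[\QQ(-1)]$.

The map $\Wc\mapsto\sum_j[\Sym^j\Wc]t^j$ turns sums into products, so it extends to virtual classes. Write $\sum_jh_j(\kappa)t^j$ for its value on $\kappa\in K_0(\GVHS(S))$. This defines $f(\kappa)$ for $f\in\Lambda$, and hence $F^\kappa$ for every series $F$. We have $F^{\kappa+\kappa'}=F^\kappa F^{\kappa'}$, since this holds for $F=(1-u)^{-1}$. We use the same notation for representations of a group. Finally, put $H(T/S)=\sum_i(-1)^i[R^ig_*\QQ]$.

\begin{lemma}\label{lem:leray}
For $g:T\to S$ smooth and projective and $f\in\Lambda$,
\[ \chi\big([f(T/S)]\big)=\chi_S\big(f(H(T/S))\big). \]
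\end{lemma}
\begin{proof}
We may assume that $f=h_\tau$. Let $g':T'\to S$ be the $|\tau|$-fold fiber power of $T$, with its action of $G=\prod S_{\tau_i}$. Then $h_\tau(T/S)$ is the class of $T'/G$, and $H_c^*(T'/G)=H_c^*(T')^G$. Taking invariants in the Leray spectral sequence shows that the left side is $\chi_S$ of $\sum_j(-1)^j[(R^jg'_*\QQ)^G]$. Let $\Wc_0$ and $\Wc_1$ be the even and odd parts of $R^*g_*\QQ$. By the K\"unneth formula and its sign rule, this alternating sum is
\[ \prod_i\sum_b(-1)^b\big[\Sym^{\tau_i-b}\Wc_0\big]\big[{\textstyle\bigwedge^b}\Wc_1\big]. \]
Since $\sum_b(-1)^b[\bigwedge^b\Wc_1]t^b$ is inverse to $\sum_b[\Sym^b\Wc_1]t^b$, it equals $h_\tau([\Wc_0]-[\Wc_1])$.
\end{proof}

\subsection{Vanishing cohomology}\label{ss:van}
The weak and hard Lefschetz theorems \cite[\S2.3]{Voisin} give
\begin{equation}\label{eq:old}
H(Z_d/U_d)=H^\old+(-1)^{n-1}[\Vc_d],
\end{equation}
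where $H^\old$ is the constant class
\[ H^\old=\sum_{i\leq n-1}(-1)^i[H^i(Y)]+\sum_{i\geq n}(-1)^i[H^{i+2}(Y)(1)]. \]
The rank of $\Vc_d$ tends to infinity, because the topological Euler characteristic of a smooth section is a polynomial of degree $n$ in $d$.

Fix a partition $\sigma=(\sigma_1,\ldots,\sigma_a)$ and take $d$ large. If $n=1$, then $\pi$ is a finite \'etale cover of some degree $M$, and $\Vc_d^\sigma$ is attached to the irreducible representation of $S_M$ with partition $(M-|\sigma|,\sigma_1,\ldots,\sigma_a)$. If $n\geq2$, then $\Vc_d^\sigma$ is given by Weyl's construction. That is, we apply the Young symmetrizer of $\sigma$ to the tensors in $\Vc_d^{\otimes|\sigma|}$ killed by every contraction with the cup product $\Vc_d\otimes\Vc_d\to\QQ(1-n)$.

Put $\eta=[\QQ(1-n)]=[H^{2n}(Y)(1)]$ and $\Delta=\prod_{1\leq i<j\leq a}(1-t_j/t_i)$. Define $B$ and $K$, which do not depend on $d$, as follows:
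\[ \renewcommand{\arraystretch}{1.5}
\begin{array}{l|l|l}
 & B & K\\ \hline
n=1 & 1+t_1+\cdots+t_a & \prod_i(1-t_i)\\
n\text{ even} & A^{-1} & B^{-H^\old}\prod_{i<j}(1-\eta t_it_j)\\
n\geq3\text{ odd} & A & B^{-H^\old}\prod_{i\leq j}(1-\eta t_it_j)
\end{array} \]

\begin{lemma}\label{lem:character}
For large $d$, we have $[\Vc_d^\sigma]=[t^\sigma]\big(\Delta\,K\,B^{H(Z_d/U_d)}\big)$.
\end{lemma}
\begin{proof}
Let $n=1$. The Frobenius character formula \cite[\S4.1]{FH}, with its first variable set to $1$, gives the character of $(M-|\sigma|,\sigma_1,\ldots,\sigma_a)$ on a permutation with $x_k$ cycles of length $k$ as
\[ [t^\sigma]\Big(\Delta\prod_i(1-t_i)\prod_k(1+t_1^k+\cdots+t_a^k)^{x_k}\Big). \]
The function $x_k$ is the character of $p_k'(\QQ^M)$. So the lemma holds in the representation ring of $S_M$, with $\QQ^M$ in place of $H(Z_d/U_d)$. Now apply the tensor functor defined by the cover, which sends $\QQ^M$ to $\pi_*\QQ$.

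Let $n\geq2$, and let $V$ be a fiber of $\Vc_d$, with $\dim V>2a$. The Cauchy identities of Weyl and Littlewood (\cite[Chapter VII]{Weyl}, \cite[\S1]{KT}) state that
\[ \sum_\rho[V^\rho]\,s_\rho(t_1,\ldots,t_a)=A^{[V]}\prod(1-\eta t_it_j),\qquad\eta=1, \]
as characters of the symplectic or orthogonal group of $V$. Here $\rho$ runs over partitions with at most $a$ parts, $V^\rho$ is given by Weyl's construction, and $s_\rho$ is the Schur polynomial. The product is over $i<j$ in the symplectic case and $i\leq j$ in the orthogonal case.

Every complex similitude is a scalar times an isometry. By homogeneity, the identity therefore holds for the group of similitudes, with $\eta$ the similitude character. The polarized variation $\Vc_d$ defines a tensor functor from representations of this group to $\GVHS(U_d)$, sending $V$ to $\Vc_d$ and the similitude character to $\QQ(1-n)$. Apply this functor and multiply by $\Delta$. The bialternant formula gives $[t^\sigma](\Delta s_\rho)=\delta_{\sigma\rho}$, so the coefficient of $t^\sigma$ on the left is $[\Vc_d^\sigma]$. On the right, $A^{[\Vc_d]}=B^{-H^\old}B^{H(Z_d/U_d)}$ by (\ref{eq:old}).
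\end{proof}

\subsection{Proof of Theorem \ref{thm:hodge}}
Apply Proposition \ref{prop:main} to the coefficients of $B^\bullet$. By (\ref{eq:factor}), coefficientwise in $t_1,\ldots,t_a$,
\[ \lim_{d\to\infty}\frac{[B^\bullet(Z_d/U_d)]}{\LL^{\dim U_d}}=\ev\Big(\big(1-z+(z-w)B\big)^\bullet\Big). \]
Now apply $\chi$, using Lemma \ref{lem:leray} for $Z_d/U_d$ on the left and for $Y$ on the right. Then multiply by $\Delta K$ and take the coefficient of $t^\sigma$, which involves only finitely many terms. By Lemma \ref{lem:character} and the linearity of $\chi_{U_d}$, we get
\begin{equation}\label{eq:hodge-limit}
\lim_{d\to\infty}\frac{\chi_{U_d}(\Vc_d^\sigma)}{[\QQ(-\dim U_d)]}
=[t^\sigma]\Big(\Delta\,K\,\big(1-z+(z-w)B\big)^{H(Y)}\Big),
\end{equation}
where after expanding we set $z=[\QQ(1)]$ and $w=[\QQ(n+1)]$. The classes $\eta$, $f(H(Y))$, and $f(-H^\old)$, for $f\in\Lambda$, are integer polynomials in $[\QQ(1)]$ and the $[\Sym^iH^j(Y)]$, depending only on $n$ and $f$. So the right side has the stated form. \qed

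\begin{remark}
In \cite{Howe2}, the class of $\Vc_d^\sigma$ is normalized by evaluating the inhomogeneous symplectic or orthogonal Schur polynomial on $[\Vc_d]$, without Tate twists. This amounts to putting $\eta=1$ in $K$. With that change, (\ref{eq:hodge-limit}) and its proof hold for that normalization too.
\end{remark}

\appendix
\section{Two computations}\label{app}

\begin{example}
The unordered configuration space of two points corresponds to $f=h_2-h_1=\binom{p_1'}{2}+p_2'$. Here
\[ \Theta f=\theta_2\,f+\gamma\,h_1(h_1-1),\qquad\gamma=\frac{\theta_1^2-\theta_2}{2}\in\ZZ[[z,w]]. \]
So (\ref{eq:rate}) gives an identity in $\Mhat$ itself:
\[ \lim_{d\to\infty}\frac{[\Conf^2_{U_d}Z_d]}{[U_d]}=\frac{\LL^{2n}-1}{\LL^{2n+2}-1}\,[\Conf^2Y]+\ev(\gamma)\big([Y]^2-[Y]\big). \]
\end{example}

\begin{example}
For $\sigma=(1)$ we have $\Vc_d^\sigma=\Vc_d$, and in all three cases (\ref{eq:hodge-limit}) becomes
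\[ (-1)^{n-1}(1-w)^{H(Y)}\Big(\frac{z-w}{1-w}\,H(Y)-H^\old\Big). \]
For $Y=\PP^n$, both terms in the last factor specialize to $H(\PP^{n-1})$. The limit is then $0$, in agreement with \cite[Appendix A]{Howe2}.
\end{example}

\end{document}
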